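\documentclass[11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\C}{\mathcal{C}_\theta}
\newcommand{\Cb}{\mathcal{C}_\theta^\bullet}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\MTtheta}{\mathbf{MT}\theta}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cs}{\mathbin{\#}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{MainCor}[MainThm]{Corollary}
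\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\title{Monoids of moduli spaces without parametrised surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galatius and Randal-Williams proved that the classifying space of the
cobordism category of $\theta$-manifolds is unchanged on passing to connected
objects and morphisms, and that in dimension two each of its components is the
classifying space of a homotopy commutative monoid. Their hypotheses are that
$\theta$ has connected domain and that the sphere has a $\theta$-structure.

We give a short proof of both theorems under the same hypotheses, with
Quillen's Theorem~A in place of parametrised surgery. The main step rests on
the fact that $k$ points cannot meet $k+1$ disjoint arcs.
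\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $d\geq 2$, let $\theta:\X\to BO(d)$ be a fibration, and let $\gamma$ be the
universal bundle over $BO(d)$. By a $\theta$-manifold we mean a $d$-manifold
$W$ with a bundle map $\ell:TW\to\theta^*\gamma$, or a $(d-1)$-manifold $P$
with a bundle map $\varepsilon^1\oplus TP\to\theta^*\gamma$. Closed
$\theta$-manifolds $P^{d-1}\subset\R^\infty$ and collared $\theta$-cobordisms
$W\subset[0,t]\times\R^\infty$ form a topological category $\C$. Galatius,
Madsen, Tillmann and Weiss \cite{GMTW} proved that
\begin{equation}\label{eq:GMTW}
  B\C\simeq\Omega^{\infty-1}\MTtheta,
\end{equation}
where $\MTtheta$ is the Thom spectrum of $-\theta^*\gamma$. To deduce anything
about moduli spaces of connected manifolds one needs a much smaller category
with the same classifying space. Fix a $\theta$-structure on the vector space
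$\R^d$, and call the translation invariant structure which it defines
\emph{standard}.

\begin{definition}\label{defn:Cb}
An object of $\C$ is \emph{based} if it contains the \emph{base disc}
$(-\varepsilon,\varepsilon)^{d-1}\times\{0\}$, and a morphism is \emph{based}
if it contains the \emph{strip}
$[0,t]\times(-\varepsilon,\varepsilon)^{d-1}\times\{0\}$, in each case for some
$\varepsilon>0$ and with the standard structure. The category $\Cb$ consists of
the connected based objects and the connected based morphisms between them. Two
of its objects are \emph{cobordant} if they lie in the same component of
$B\Cb$.
\end{definition}

We give a new proof of the two main theorems of Galatius and Randal-Williams
\cite{GRW}.

\begin{MainThm}\label{thm:A}
Suppose that $\X$ is path connected and that $S^d$ has a $\theta$-structure.
Then $B\Cb\to B\C$ is a weak homotopy equivalence.
\end{MainThm}

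\begin{MainThm}\label{thm:B}
Suppose in addition that $d=2$. For every full subcategory $\cD\subseteq\Cb$,
the map $B\cD\to B\Cb$ is a weak homotopy equivalence onto the union of the
components which it meets. The endomorphism monoid of every object of $\Cb$ is
homotopy commutative. In particular, if no two distinct objects of $\cD$ are
cobordant, then $\cD$ is a disjoint union of homotopy commutative monoids.
\end{MainThm}

\subsection{Earlier proofs and the present one}

The proof in \cite{GRW} replaces each classifying space by a space of
non-compact manifolds with a height function. Given a family of such manifolds,
one chooses paths to infinity locally in the parameter, makes them disjoint,
brings in tubes along them, and patches the resulting deformations together.
Hatcher \cite{Hatcher} gives an exposition for surfaces which follows this
strategy. Parametrised surgery also underlies the related theorems of
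\cite[\S6]{GMTW}, \cite{GRW14} and \cite[\S4]{Steinebrunner}. Other approaches
to the stable homology of moduli spaces of surfaces, such as \cite{EGM} and
\cite{Aumonier}, treat the oriented case and use Harer stability.

We use only compact cobordisms. There are no height functions to deform, and no
path is ever chosen in a family. The central object is the space $A(P)$ of
connected cobordisms from a given $P$ to a connected manifold, taken modulo
composition with morphisms of $\Cb$. We have to show that it is acyclic.
Suppose that $P_0$ is the component of $P$ containing the base disc and that
$P_1$ is another. Attaching a tube with both feet near $P_0$ acts as the
identity on $\widetilde H_*(A(P))$, for formal reasons. Attaching a tube from
$P_0$ to $P_1$ acts as zero, by induction on the number of components. We show
that every class is killed by a product of differences of these two kinds of
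operation, and so is zero. This last property can be checked on the
configuration spaces of one cobordism at a time, where it follows from the
pigeonhole principle (Lemma~\ref{lem:nilpotence}). The other comma categories
which arise are contracted using explicit natural transformations.

No lemma of \cite{GRW} is assumed, nor any surgery or homological stability
theorem, and \eqref{eq:GMTW} is used only in \S\ref{sec:applications}. Several
ideas are borrowed. Lemma~\ref{lem:reverse} and its proof are from \cite{GRW},
as is the use of little cubes to obtain homotopy commutativity.
Proposition~\ref{prop:positive} is a based form of \cite[Theorem~6.1]{GMTW}.
Our proof of it draws on resolutions by marked points \cite{RW}, on natural
transformations made from connected cobordisms \cite{Tillmann96}, and on
Steinebrunner's use of discs to contract categories of factorisations
\cite{Steinebrunner}. The acyclicity of $A(P)$ plays the part which Harer
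stability plays in \cite{Tillmann97} and \cite{GMTW}. It is close to the stable
homological stability of \cite{GRW17}, which is proved using arc complexes
together with an interchange of supports like our Lemma~\ref{lem:central}.
Finally, the maps in Lemma~\ref{lem:nilpotence} are those of McDuff
\cite{McDuff}, and its proof is modelled on the bound for cup length by
Lusternik--Schnirelmann category.

\section{Cobordism categories}

The hypotheses of Theorem~\ref{thm:A} are in force from now on. As in
\cite{GRW} we work up to weak homotopy equivalence. Homology has integer
coefficients.

\subsection{Definitions and conventions}

Let $\cL$ be the category of all based objects and based morphisms, connected
or not. Let $\cP\subset\cL$ have the same objects, and those morphisms in which
every component meets the outgoing boundary. Then $\Cb$ is the full subcategory
of $\cP$ on the connected objects. Write $L=[0,t]\times\{0\}$ for the core of
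the strip. The morphism spaces have the usual description as moduli spaces,
\[
  \C(P,Q)\simeq\coprod_W B\Diff_\theta(W,\partial W),\qquad
  \cL(P,Q)\simeq\coprod_W B\Diff_\theta(W,L\cup\partial W).
\]
Here $W$ runs over diffeomorphism types of cobordisms, and $B\Diff_\theta(W,Y)$
is the homotopy quotient of the space of $\theta$-structures by the group of
diffeomorphisms, both fixed near $Y$. We shall therefore describe manifolds
abstractly, suppressing the contractible choice of an embedding.

By isotopy and homotopy extension, source and target define a Serre fibration
from the space of non-identity morphisms to the space of pairs of objects. This
holds in each of our categories, and hence in any full subcategory. Also,
composition with a cylinder is a weak equivalence. For categories with these
two properties, giving the objects the discrete topology does not change the
weak homotopy type of the classifying space \cite[Theorem~5.2]{ERW}. We make
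this change, and regard an identity as the limit of cylinders of length
$t\to0$; adjoining this limit does not alter the homotopy type of the space of
non-identity morphisms. Our categories are now topologically enriched. Functors,
natural transformations, slices and monoidal structures are meant in the
homotopy coherent sense, that is, in the associated $\infty$-categories
\cite{HTT}.

We use Quillen's Theorem~A \cite{Quillen} in the following form.

\begin{lemma}\label{lem:Quillen}
Let $f:\cA\to\cB$ be a functor. If $\hocolim_{a\in\cA}\cB(b,fa)$ is
contractible for every $b$, then $Bf$ is a weak equivalence. If it is acyclic
for every $b$, then $Bf$ is a homology isomorphism. The same holds with
$\hocolim_{a\in\cA^{op}}\cB(fa,b)$ in its place.
\end{lemma}

\begin{proof}
A representable functor has contractible homotopy colimit. Interchanging the
order of the colimits therefore identifies $Bf$ with the projection
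\[
  \hocolim_{b\in\cB^{op}}\,\hocolim_{a\in\cA}\cB(b,fa)\longrightarrow
  \hocolim_{b\in\cB^{op}}\,{*}.
\]
Homotopy colimits preserve weak equivalences and homology isomorphisms. For the
last assertion, pass to opposite categories.
\end{proof}

\subsection{Collars and punctures}

\begin{lemma}\label{lem:collar}
Consider the moduli space of all compact $\theta$-manifolds with a given
boundary. Attaching a fixed collar with any $\theta$-structure, or attaching a
fixed $\theta$-disc $D^d$ along a $(d-1)$-disc, is a weak equivalence onto the
moduli space for the new boundary.
\end{lemma}

\begin{proof}
A structure on a collar is a path of boundary conditions, and the reversed path
gives a homotopy inverse. A trivial collar with a disc attached as described is
again a collar, once corners are rounded.
\end{proof}

Let $F$ be the space of $\theta$-structures on the vector space $\R^d$. Since
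$\X$ is path connected, $O(d)$ acts transitively on $\pi_0F$. Choose a
$\theta$-structure on $S^d$ and cut along the equator. This gives an object $S$
and two discs, the \emph{cup} $\emptyset\to S$ and the \emph{cap}
$S\to\emptyset$. By transitivity we may deform the structure and choose
coordinates so that $S$ is based. We write $kS$ for a disjoint union of $k$
unbased copies of $S$.

A \emph{label} at a point of a cobordism $(V,\ell)$ is a frame $\xi$ at that
point together with a path in $F$ from $\ell\circ\xi$ to the standard
structure. Labels form a fibration over $V$, whose fibres are non-empty by
transitivity. For $V$ based, let $\Conf_k(V)$ be the space of ordered
$k$-tuples of distinct labelled points in
$V^\circ=V\setminus(L\cup\partial V)$. Let $\cL_k(P,Q)$ be the moduli space of
pairs $(V,z)$ with $z\in\Conf_k(V)$, so that there is a fibration
\[
  \Conf_k(V)\longrightarrow\cL_k(P,Q)\longrightarrow\cL(P,Q).
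\]
Write $\cP_k(P,Q)$ for the part lying over $\cP(P,Q)$. Fix labels at the centres
of the cup and the cap.

\begin{lemma}\label{lem:puncture}
Attaching $k$ cups or $k$ caps, and recording their centres, defines weak
equivalences
\[
  \cL(P\sqcup kS,Q)\xrightarrow{\ \simeq\ }\cL_k(P,Q)
  \xleftarrow{\ \simeq\ }\cL(P,Q\sqcup kS).
\]
The first is natural in $Q$ and the second in $P$. Neither changes the set of
components of a cobordism.
\end{lemma}

\begin{proof}
Consider the moduli space of cobordisms $(V,\ell)$ with an embedding $e$ of $k$
discs in $V^\circ$ and a homotopy from $e^*\ell$ to the structure on the cups
(or caps). Restricting $e$, its derivative and the homotopy to the centres is a
weak equivalence to $\cL_k(P,Q)$. On the other hand, restriction of
$\theta$-structures to the discs is a fibration, so we may take the homotopy to
be constant. By isotopy extension, what remains is the moduli space of the
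complements of the discs. The last assertion holds because $S$ is connected.
\end{proof}

In particular, a cup or a cap can be removed from any component of any
cobordism.

\subsection{Connected sum}

Choose a small cube $I^{d-1}$ in the base disc of $S$, away from the origin,
and let $K\subset S$ be the closure of its complement. Since $K$ is a disc
around the origin, every based object can be deformed to contain $K$. By
Lemma~\ref{lem:collar}, the morphism spaces between such objects keep their
homotopy type if we require morphisms to contain $[0,t]\times K$. Thus, up to
equivalence, an object or morphism of $\cL$ is a manifold put in place of
$I^{d-1}$ or $[0,t]\times I^{d-1}$, and standard near the sides. Placing cubes
side by side makes $\cL$ a monoidal category, with product $\cs$ and unit $S$.
Both $\cP$ and $\Cb$ are monoidal subcategories.

For a full subcategory $\cD\subseteq\Cb$ and a based object $P$, put
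\[
  A_\cD(P)=\hocolim_{N\in\cD}\cP(P,N)\simeq B(P\downarrow\cD).
\]
This is a contravariant functor of $P\in\cP$, and it is contractible when
$P\in\cD$. We write $\End(N)=\Cb(N,N)$.

\begin{lemma}\label{lem:central}
For every $e\in\End(S)$, the endomorphism $\id_P\cs e$ of $P\cs S\cong P$
induces a self-map of $A_\cD(P)$ homotopic to the identity.
\end{lemma}

\begin{proof}
The morphisms $\eta_P=\id_P\cs e$ form a natural endomorphism of the identity
functor of $\cP$. For $V:P\to N$ in $P\downarrow\cD$, the naturality square
$\eta_N\circ V\simeq V\circ\eta_P$ makes $\eta_N$ a morphism from $V$ to
$V\circ\eta_P$ in $P\downarrow\cD$. This is a natural transformation from the
identity of $P\downarrow\cD$ to precomposition with $\eta_P$.
\end{proof}

\section{Configurations in a single cobordism}

This section contains the geometric input to Theorem~\ref{thm:A}. Throughout it
$V:P\to Q$ is a fixed based cobordism.

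\subsection{Markings}

A \emph{marking} of $V$ is an element of some $\Conf_k(V)$ which meets every
component of $V$. Let $X_q(V)$ be the space of $(q+1)$-tuples of pairwise
disjoint markings. Forgetting markings makes $X_\bullet(V)$ a semi-simplicial
space.

\begin{lemma}\label{lem:markings}
The realisation $\|X_\bullet(V)\|$ is contractible.
\end{lemma}

\begin{proof}
For a finite set $T\subset V^\circ$ meeting every component, let
$X^T_\bullet\subset X_\bullet(V)$ consist of the simplices which avoid $T$. Let
$Y_\bullet\subset X^T_\bullet$ consist of those which avoid fixed small discs
around the points of $T$. Pushing radially away from $T$ shows that this
inclusion is a weak equivalence in each degree. It is also null-homotopic on
realisations, because a fixed marking inside the punctured discs can be
appended to every simplex of $Y_\bullet$. So $\|X^T_\bullet\|$ is contractible.

Now choose pairwise disjoint such sets $T_1,T_2,\dots$. The $X_q^{T_i}$ form an
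open cover of $X_q(V)$, and their finite intersections are again of the form
$X_q^T$. A space is weakly equivalent to the homotopy colimit of the finite
intersections in any open cover \cite{DI}. Hence $\|X_\bullet(V)\|$ is a
homotopy colimit of contractible spaces over the poset of non-empty finite
subsets of $\{1,2,\dots\}$, and this poset is contractible.
\end{proof}

\subsection{Adding points at two ends}

Let $Z=[0,1]\times P$ be the cylinder. A labelled point $a$ of $Z^\circ$ defines
maps
\[
  s_a:\cL_k(P,Q)\longrightarrow\cL_{k+1}(P,Q),\qquad
  (W,z)\longmapsto(W\circ Z,(z,a)),
\]
which are natural in $Q$. Shrinking the cylinder deforms $s_a$ to a map over
$\cL(P,Q)$. On the fibre over $V$ it is the familiar map
$\Conf_k(V)\to\Conf_{k+1}(V)$ which pushes a configuration away from a collar
of $P$ and puts the point $a$ in that collar.

\begin{lemma}\label{lem:nilpotence}
Suppose that $V$ is connected. Let $P_0$ be the component of $P$ containing the
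base disc, let $P_1$ be another component, and let $b$ be a labelled point of
$Z^\circ$ over $P_0$. Then there is a labelled point $a$ of $Z^\circ$ over
$P_1$ such that
\[
  (s_b-s_a)^{k+1}:H_*(\Conf_k(V))\longrightarrow H_*(\Conf_{2k+1}(V))
\]
is zero for every $k\geq0$.
\end{lemma}

\begin{proof}
Identify $Z$ with a collar of $P$ in $V$. The manifold $V\setminus L$ is
connected: this is clear if $d>2$, and if $d=2$ one can pass from one side of
$L$ to the other by going round $P_0$. Choose an embedded arc $\gamma_0$ in
$V\setminus L$ which runs from $P_0$ to $P_1$, is straight in the collar, and
passes through $b$. Slide $b$ with its label along $\gamma_0$ into the collar of
$P_1$, and call the result $a$. Extend $\gamma_0$ to a band of disjoint parallel
arcs $\gamma_u$, $u\in[0,1]$, also straight in the collar.

For a non-empty finite set $J\subset(0,1]$, let
$U_J\subset\coprod_n\Conf_n(V)$ be the open set of configurations which miss
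$\gamma_u$ for all $u\in J$. Both $s_a$ and $s_b$ preserve $U_J$, and we claim
that they are homotopic as self-maps of it. Let $m=\min J$. By pushing away
from $\gamma_m$, we deform $U_J$ into the subspace of configurations missing
the whole band $\bigcup_{u\leq m}\gamma_u$. On this subspace the new point can
be slid along $\gamma_0$ from $b$ to $a$. This proves the claim.

Choose distinct $u_0,\dots,u_k\in(0,1]$ and put $U=\bigcup_iU_{\{u_i\}}$. The
Mayer--Vietoris spectral sequence of this cover has $k+1$ columns, and
$s_b-s_a$ acts as zero on its first page. So $(s_b-s_a)^{k+1}$ is zero on
$H_*(U)$. Finally $\Conf_k(V)\subset U$, since $k$ points cannot meet $k+1$
disjoint arcs.
\end{proof}

\section{Proof of the main theorems}

We factor the inclusion in Theorem~\ref{thm:A} as
\[
  \Cb\longrightarrow\cP\longrightarrow\cL\longrightarrow\C
\]
and apply Lemma~\ref{lem:Quillen} to each functor, beginning with the last.
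Theorem~\ref{thm:B} will be a fourth application, independent of the others.

\subsection{The strip and the outgoing boundary}

\begin{proposition}\label{prop:strip}
The map $B\cL\to B\C$ is a weak equivalence.
\end{proposition}

\begin{proof}
For $Q\in\C$, regard $S\sqcup Q$ as based in $S$. Composing with the cap gives a
map $\cL(P,S\sqcup Q)\to\C(P,Q)$, natural in $P\in\cL$. Its source is the
moduli space of complements of the strip. The map attaches to such a complement
the union of the strip and the cap, which is a $d$-disc attached along a
$(d-1)$-disc. By Lemma~\ref{lem:collar} it is a weak equivalence. Thus
$\C(-,Q)$ is representable on $\cL$, and its homotopy colimit is contractible.
\end{proof}

\begin{proposition}\label{prop:positive}
The map $B\cP\to B\cL$ is a weak equivalence.
\end{proposition}

\begin{proof}
Fix $Q$. We must show that $\hocolim_{P\in\cP^{op}}\cL(P,Q)$ is contractible.
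Let $G_q(P)$ be the space of cobordisms $V\in\cL(P,Q)$ together with an element
of $X_q(V)$. This is a functor on $\cP^{op}$, because for $W$ in $\cP$ every
component of $V\circ W$ contains a component of $V$. The homotopy fibres of
$\|G_\bullet(P)\|\to\cL(P,Q)$ are the spaces $\|X_\bullet(V)\|$, so by
Lemma~\ref{lem:markings}
\begin{equation}\label{eq:resolution}
  \hocolim_{P\in\cP^{op}}\cL(P,Q)\simeq
  \Big\|[q]\mapsto\hocolim_{P\in\cP^{op}}G_q(P)\Big\|.
\end{equation}
The functor $G_q$ is a disjoint union of summands indexed by the sizes
$k_0,\dots,k_q\geq1$ of the markings. We show that each summand has
contractible homotopy colimit. The right-hand side of \eqref{eq:resolution} is
then equivalent to the realisation of $[q]\mapsto\{1,2,\dots\}^{q+1}$, which is
contractible.

Put $R=Q\sqcup k_0S\sqcup\dots\sqcup k_qS$. By Lemma~\ref{lem:puncture}, the
summand is naturally equivalent to the space of those $V:P\to R$ in which every
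component meets each of the $q+1$ groups of spheres. These cobordisms span a
full subcategory $\cE$ of the slice $\cP\downarrow R$, and the homotopy colimit
in question is $B\cE$.

Let $R$ have $m$ components, and let $\alpha:R\sqcup mS\to R$ be the cylinder
on $R$ with a cup removed from each component. Let $\beta:\emptyset\to mS$ be
$S^d$ with $m$ caps removed. Then $\tau=\alpha\circ(\id_R\sqcup\beta):R\to R$ is
connected, and so belongs to $\cE$. For $V\in\cE$ we have morphisms in
$\cP\downarrow R$
\[
  V\xrightarrow{\ \id_P\sqcup\,\mathrm{cups}\ }\alpha\circ(V\sqcup\id_{mS})
  \xleftarrow{\ \id_P\sqcup\,\beta\ }\tau\circ V\xrightarrow{\ V\ }\tau.
\]
The first two are natural in $V$ because disjoint union is a functor of two
variables. The third is obtained by applying $\tau\circ-$ to the natural map
from $V$ to the terminal object of $\cP\downarrow R$. All four terms lie in
$\cE$: the second is $V$ with $m$ discs removed, and the last two are
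connected. So the identity of $B\cE$ is homotopic to a constant map.
\end{proof}

\subsection{Connected objects}

Write $A(P)=A_{\Cb}(P)$.

\begin{proposition}\label{prop:acyclic}
The space $A(P)$ is acyclic for every based object $P$. Consequently
$B\Cb\to B\cP$ is a homology isomorphism.
\end{proposition}

\begin{proof}
We use induction on the number of components of $P$. If $P$ is connected then
$A(P)$ is contractible. Otherwise let $P_0$ be the component containing the
base disc and let $P_1$ be another. Replacing $P$ by an isomorphic object, we
may suppose that $P=P'\cs S$. Fix a labelled point $b$ of the cylinder $Z$,
lying over the summand $S$.

\smallskip
\textbf{Step 1.} \emph{If $w\in\cP(P,P)$ has a component containing the incoming
copies of both $P_0$ and $P_1$, then $w^*$ is zero on $\widetilde H_*(A(P))$.}

Join $P_0$ to $P_1$ by an arc in $w\setminus L$. A neighbourhood of the union of
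this arc and the incoming boundary is a morphism $f:P\to P''$ of $\cP$, where
$P''$ has one component fewer than $P$. Since $\pi_0P''\to\pi_0f$ is a
bijection, the rest of $w$ is also a morphism of $\cP$. Thus $w^*$ factors
through $A(P'')$, which is acyclic by induction.

Such a $w$ exists: remove a cap from $Z$ over $P_0$ and a cup over $P_1$, and
identify the two new boundary spheres. So $A(P)$ receives a map from some
$A(P'')$ as above, and is non-empty.

\smallskip
\textbf{Step 2.} Put $A_k=\hocolim_{N\in\Cb}\cP_k(P,N)$, so that $A_0=A(P)$ and
we have maps $s_a:A_k\to A_{k+1}$. \emph{For every $x\in H_*(A_0)$ there are
labelled points $a_1,\dots,a_n$ of $Z^\circ$ over $P_1$ such that}
\begin{equation}\label{eq:killed}
  (s_b-s_{a_n})\cdots(s_b-s_{a_1})\,x=0\in H_*(A_n).
\end{equation}

Let $\Lambda$ be the free associative ring on symbols $\delta_a$, one for each
labelled point $a$ over $P_1$, and let $\delta_a$ act as $s_b-s_a$. Call a
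$\Lambda$-module \emph{torsion} if each of its elements is killed by some
product of the $\delta_a$. Submodules and quotients of torsion modules are
torsion. So are extensions, since one product moves a given element into the
submodule and a second kills it. Hence so are direct sums.

By Lemma~\ref{lem:nilpotence}, $\bigoplus_kH_*(\Conf_k(V))$ is torsion for every
$V\in\cP(P,N)$ with $N$ connected. Model $A_k$ by the bar construction, whose
space of $p$-simplices is
\[
  B_{k,p}=\coprod_{N_0,\dots,N_p}
  \cP_k(P,N_0)\times\Cb(N_0,N_1)\times\dots\times\Cb(N_{p-1},N_p).
\]
This fibres over $B_{0,p}$ with fibres $\Conf_k(V)$, and each $s_a$ is homotopic
to a map over $B_{0,p}$. The sum over $k$ of the Serre spectral sequences is
thus a spectral sequence of $\Lambda$-modules. Its second page is a subquotient
of a direct sum of torsion modules, so $\bigoplus_kH_*(B_{k,p})$ is torsion.
The spectral sequence of the skeletal filtration now shows that
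$\bigoplus_kH_*(A_k)$ is torsion. Both spectral sequences lie in the first
quadrant, so only finitely many extensions occur in each degree.

\smallskip
\textbf{Step 3.} Let $x\in\widetilde H_*(A(P))$, and expand \eqref{eq:killed}
into $2^n$ terms. Each composite $s_{z_n}\cdots s_{z_1}$, with
$z_i\in\{b,a_i\}$, is precomposition with a cylinder carrying $n$ labelled
points. Under the equivalence $A(P\sqcup nS)\simeq A_n$ given by
Lemma~\ref{lem:puncture}, it becomes $\sigma_z^*$, where
$\sigma_z:P\sqcup nS\to P$ is that cylinder with a cup removed at each of the
points. Let $c:P\to P\sqcup nS$ be the cylinder with $n$ caps removed over the
summand $S$. Applying $c^*$ to \eqref{eq:killed} gives
\[
  \sum_z\pm(\sigma_z\circ c)^*x=0\in\widetilde H_*(A(P)).
\]
The cobordism $\sigma_z\circ c$ is a cylinder with $n$ tubes attached. If some
$z_i$ is $a_i$, then the $i$th tube joins the part over $P_0$ to the part over
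$P_1$, and the term vanishes by Step~1. In the one remaining term every tube
lies over the summand $S$, so that $\sigma_z\circ c\simeq\id_{P'}\cs e$ for some
$e\in\End(S)$. By Lemma~\ref{lem:central} this term is $x$. Therefore $x=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

By Propositions~\ref{prop:positive} and~\ref{prop:acyclic}, $B\Cb\to B\cL$ is a
homology isomorphism. It is also a map of homotopy associative $H$-spaces under
$\cs$, and so it is an isomorphism of monoids on $\pi_0$.

The function $Q\mapsto S\sqcup Q$ is a homomorphism
$(\pi_0B\C,\sqcup)\to(\pi_0B\cL,\cs)$, and the cap shows that it is inverse to
the bijection of Proposition~\ref{prop:strip}. The monoid $\pi_0B\C$ is a
group, as one sees by regarding both ends of a cylinder as incoming. Thus
$B\Cb$ and $B\cL$ are group-like, and all their components are simple spaces. A
homology isomorphism between simple spaces is a weak equivalence. Together with
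Proposition~\ref{prop:strip}, this proves the theorem.\qed

\subsection{Turning surfaces round}

From now on $d=2$. The following observation is due to Galatius and
Randal-Williams; we include a proof for completeness.

\begin{lemma}\label{lem:reverse}
If $M$ and $N$ are cobordant objects of $\Cb$, then there are morphisms
$M\to N$ and $N\to M$.
\end{lemma}

\begin{proof}
Let $r:S^1\to SO(2)$ have degree $2$. It is a clutching function for $TS^2$, so
the existence of a $\theta$-structure on $S^2$ shows that the loop $f\cdot r$
is null-homotopic in $F$ for some $f\in F$. Now $O(2)$ acts transitively on
$\pi_0F$ and conjugates $r$ to $r^{\pm1}$. So $f\cdot r^{\pm1}$ is
null-homotopic for every $f\in F$.

It suffices to reverse a single morphism $(W,\ell):M\to N$. Extend the vector
field $\partial/\partial x_1$ from a neighbourhood of $L\cup\partial W$ to a
vector field $v$ on $W$ with non-degenerate zeros. Away from the zeros, let
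$\phi$ be the orthogonal reflection of $TW$ which sends $v$ to $-v$. On a small
circle around a zero, $v$ has degree $\pm1$. Hence, in a framing of the
enclosed disc, $\ell\circ\phi$ is homotopic on that circle to a loop of the
form $f\cdot r^{\pm1}$, and it extends over the disc. We obtain a
$\theta$-structure on $W$ which differs from $\ell$ near $L\cup\partial W$
exactly by the sign of $\partial/\partial x_1$. The reflection
$x_1\mapsto t-x_1$ carries it to a morphism $N\to M$ of $\Cb$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

Let $N\in\Cb$, and consider the map of monoids
\begin{equation}\label{eq:End}
  \End(S)\longrightarrow\End(N\cs S)\simeq\End(N),\qquad e\longmapsto\id_N\cs e.
\end{equation}
After $[0,t]\times K$ is cut away, each side is the moduli space of connected
$\theta$-surfaces bounded by a given circle. As $N\setminus K$ is an interval,
the map attaches a square along one of its sides. By Lemma~\ref{lem:collar} it
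is a weak equivalence. The endomorphisms of the unit of a monoidal category
form a homotopy commutative monoid, by the Eckmann--Hilton argument. So
$\End(S)$ is homotopy commutative, and therefore so is $\End(N)$.

Now let $\cD$ be a full subcategory, and let $\overline\cD\subseteq\Cb$ be the
full subcategory on the objects cobordant to some object of $\cD$. Then
$B\overline\cD$ is the union of the components of $B\Cb$ which meet $B\cD$.
Given $N\in\overline\cD$, Lemma~\ref{lem:reverse} provides morphisms
$N\to M\to N$ with $M\in\cD$. By \eqref{eq:End} their composite is homotopic to
some $\id_N\cs e$. So by Lemma~\ref{lem:central} the composite
\[
  A_\cD(N)\longrightarrow A_\cD(M)\longrightarrow A_\cD(N)
\]
is homotopic to the identity. The middle space is contractible, and hence so is
$A_\cD(N)$. By Lemma~\ref{lem:Quillen}, $B\cD\to B\overline\cD$ is a weak
equivalence. The last assertion of the theorem holds because there are no
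morphisms between objects which are not cobordant.\qed

\section{Applications}\label{sec:applications}

The applications in \cite{GRW} all come from the following consequence of the
two theorems.

\begin{MainCor}
Let $\theta:\X\to BO(2)$ be as in Theorem~\ref{thm:B}, and let $\cM=\End(N)$
for an object $N$ of $\Cb$. Then
$H_*(\cM)[\pi_0\cM^{-1}]\cong H_*(\Omega^\infty\MTtheta)$.
\end{MainCor}

\begin{proof}
By Theorems~\ref{thm:A} and~\ref{thm:B} and \eqref{eq:GMTW}, $B\cM$ is
equivalent to a component of the infinite loop space
$\Omega^{\infty-1}\MTtheta$. Hence $\Omega B\cM\simeq\Omega^\infty\MTtheta$. As
$\cM$ is homotopy commutative, the group completion theorem \cite{MS} gives
$H_*(\cM)[\pi_0\cM^{-1}]\cong H_*(\Omega B\cM)$.
\end{proof}

For oriented surfaces, the components of the diffeomorphism groups involved are
contractible \cite{ES}. So $\cM\simeq\coprod_{g\geq0}B\Gamma_{g,1}$, where
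$\Gamma_{g,1}$ is the mapping class group of a genus $g$ surface with one
boundary circle. The corollary then gives the theorem of Madsen and Weiss
\cite{MW},
\[
  \colim_{g\to\infty}H_*(B\Gamma_{g,1})\cong
  H_*(\Omega^\infty_0\mathbf{MTSO}(2)).
\]

\begin{thebibliography}{GMTW09}

\bibitem[Aum26]{Aumonier}
A.~Aumonier, \emph{The Mumford conjecture via pencils}, arXiv:2612.36755.

\bibitem[DI04]{DI}
D.~Dugger and D.~Isaksen, \emph{Topological hypercovers and
$\mathbb{A}^1$-realizations}, Math. Z. \textbf{246} (2004), 667--689.

\bibitem[ES70]{ES}
C.~Earle and A.~Schatz, \emph{Teichm\"uller theory for surfaces with boundary},
J. Differential Geom. \textbf{4} (1970), 169--185.

\bibitem[ERW19]{ERW}
J.~Ebert and O.~Randal-Williams, \emph{Semisimplicial spaces}, Algebr. Geom.
Topol. \textbf{19} (2019), 2099--2150.

\bibitem[EGM11]{EGM}
Y.~Eliashberg, S.~Galatius and N.~Mishachev, \emph{Madsen--Weiss for
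geometrically minded topologists}, Geom. Topol. \textbf{15} (2011), 411--472.

\bibitem[GMTW09]{GMTW}
S.~Galatius, I.~Madsen, U.~Tillmann and M.~Weiss, \emph{The homotopy type of the
cobordism category}, Acta Math. \textbf{202} (2009), 195--239.

\bibitem[GRW10]{GRW}
S.~Galatius and O.~Randal-Williams, \emph{Monoids of moduli spaces of
manifolds}, Geom. Topol. \textbf{14} (2010), 1243--1302; arXiv:0905.2855.

\bibitem[GRW14]{GRW14}
S.~Galatius and O.~Randal-Williams, \emph{Stable moduli spaces of
high-dimensional manifolds}, Acta Math. \textbf{212} (2014), 257--377.

\bibitem[GRW17]{GRW17}
S.~Galatius and O.~Randal-Williams, \emph{Homological stability for moduli
spaces of high dimensional manifolds.~II}, Ann. of Math. \textbf{186} (2017),
127--204.

\bibitem[Hat11]{Hatcher}
A.~Hatcher, \emph{A short exposition of the Madsen--Weiss theorem},
arXiv:1103.5223.

\bibitem[Lur09]{HTT}
J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Studies 170, Princeton
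University Press, 2009.

\bibitem[MW07]{MW}
I.~Madsen and M.~Weiss, \emph{The stable moduli space of Riemann surfaces:
Mumford's conjecture}, Ann. of Math. \textbf{165} (2007), 843--941.

\bibitem[McD75]{McDuff}
D.~McDuff, \emph{Configuration spaces of positive and negative particles},
Topology \textbf{14} (1975), 91--107.

\bibitem[MS76]{MS}
D.~McDuff and G.~Segal, \emph{Homology fibrations and the ``group-completion''
theorem}, Invent. Math. \textbf{31} (1976), 279--284.

\bibitem[Qui73]{Quillen}
D.~Quillen, \emph{Higher algebraic $K$-theory.~I}, Lecture Notes in Math. 341,
Springer, 1973, 85--147.

\bibitem[RW16]{RW}
O.~Randal-Williams, \emph{Resolutions of moduli spaces and homological
stability}, J. Eur. Math. Soc. \textbf{18} (2016), 1--81.

\bibitem[Ste21]{Steinebrunner}
J.~Steinebrunner, \emph{The surface category and tropical curves},
arXiv:2111.14757.

\bibitem[Til96]{Tillmann96}
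U.~Tillmann, \emph{The classifying space of the $1+1$ dimensional cobordism
category}, J. Reine Angew. Math. \textbf{479} (1996), 67--75.

\bibitem[Til97]{Tillmann97}
U.~Tillmann, \emph{On the homotopy of the stable mapping class group}, Invent.
Math. \textbf{130} (1997), 257--275.

\end{thebibliography}

\end{document}
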